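\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\Large A Short Route to Optimal Tests Under Unanimous Consent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A principal designs a test, privately observes its result, and uses cheap talk to seek a privately informed agent's consent to a project. \citet{lixu} show that an optimal test exists and can be taken to be deterministic and binary. We give a shorter, elementary proof with no added assumptions. One inequality bounds the principal's value, and minimizing a convex function of one real variable produces a set of proposal states that attains the bound. The proof needs no topology on tests, no multiplier theorem, and no purification of a randomized optimum. The optimality of threshold, interval, and tail tests can be read off the formula for this set. We also give an elementary proof that three tests suffice for screening.
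\end{abstract}

\section{Introduction}

A party who needs another's consent can often choose what to investigate, but cannot prove what she has found. A department chair, for example, may announce the questions she will put to a candidate's referees and then give the dean only her own summary of the answers. The dean will believe the summary only if the questions leave her no reason to slant it.

\citet{lixu} model this situation with a continuum of states, arbitrary bounded payoffs, and an agent whose preference is private. Their main result, stated as their Theorems~1 and~2, is that the principal can do no better than to ask one yes-or-no question about the state, and that a best question exists. Their proof merges signals, passes through three auxiliary programs over randomized tests, takes a Lagrange multiplier, and purifies the solution. Existence is then argued separately, by compactness of a family of sets.

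How much of this is needed? This paper shows that the optimal set can be constructed directly. A credible test can be summarized by two numbers: the probability $q$ that a proposal is accepted, and the principal's gain $x$ if it is. Along a maximizing sequence of tests, we take the limit of these two numbers and never of the tests. The limit satisfies
\[
x\le \E[(u+\eta w)^+]\qquad\text{for all }\eta\ge0,
\]
where $u$ is the principal's payoff and $w$ is that of the marginal accepting type. Choose $\eta$ to minimize the right-hand side, and propose where $u+\eta w$ is positive. With a suitable rule for ties, this test is optimal. Existence, determinism, and the shape of the test thus come from one construction.

Section~\ref{sec:general} presents the main result. Section~\ref{sec:align} deduces the threshold, interval, and tail tests. Section~\ref{sec:screen} treats menus of tests by a separate averaging argument, and Section~\ref{sec:discuss} compares the proofs. Theorems~\ref{thm:binary}--\ref{thm:menu} are all due to Li and Xu and carry their numbers. What is offered here is the proofs, together with the explicit set in Theorem~\ref{thm:exist}.

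\subsection{Related Literature}

First, the paper draws on work on cheap talk. From \citet{lixu} we keep three ideas: all profitable proposals must be accepted equally often, credibility is a lower bound on the very gain that the principal maximizes, and the shape of the test is governed by a weighted sum of the two payoffs. The first is akin to the sender's indifference in \citet{lr} and in the binary-action analysis of \citet{btxz}. It reappears in \citet{dlx}, who compare public and private messages to several voters with known preferences. We know of no proof of the general existence theorem other than Li and Xu's.

Second, our construction is a form of the lemma of \citet{np}, extended to signed integrands by \citet{dw} and \citet{cs}. Selecting the critical value by minimizing an expected positive part is the duality method of \citet{ck}; see \citet{tabri} for a recent treatment. We claim no novelty for this method, and we prove the case we need. In the classical lemma the constraint is given, whereas here the principal also chooses which types to persuade. Our point is that the dual bound survives passage to the limit in this choice, so no separate existence argument is required.

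Third, the screening proof views a mechanism as a mixture of posted prices, an idea that goes back to \citet{myerson}. \citet{cmm} obtain similarly small menus for a buyer with a budget. Where Li and Xu invoke the extreme-point theorem of \citet{winkler}, we use the classical splitting of a distribution into two-point distributions with the same mean, familiar from Skorokhod embedding \citep[see][]{pinelis}.

\section{Model}

The model is that of \citet{lixu}. A state $\theta\in\Theta=[-1,1]$ has an atomless distribution $G$. The agent (``he'') has a private type $\lambda\in\Lambda\subseteq\mathbb R$, independent of $\theta$, with an arbitrary distribution function $F$. If the principal (``she'') proposes the project and he accepts, she receives $u(\theta)$ and he receives $v_\lambda(\theta)=v(\theta,\lambda)$. Otherwise both receive zero. The functions $u$ and $v$ are bounded and measurable, and $v$ is nondecreasing in $\lambda$. No continuity is assumed.\footnote{Li and Xu also assume that $v$ is strictly increasing in $\lambda$ and that each payoff takes both signs. Solving Problem~\eqref{P} below requires neither assumption.}

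The principal publicly chooses a \emph{test}, which generates a signal $s$ with a state-dependent distribution. She observes $s$ privately, reports a signal of her choice, and decides whether to propose. We write $\E[\,\cdot\mid s]$ for expectation under the posterior at $s$, and $z^+=\max\{z,0\}$. Sets of states that differ by a set of probability zero are identified.

\subsection{Strategies and Solution Concept}

Li and Xu work with principal-preferred truthful equilibria, which take the following form. Let $X(s)=\E[u\mid s]$. The principal proposes if $X(s)>0$ and forgoes the project if $X(s)<0$. If $X(s)=0$ she may do either, and we regard this choice as part of the test. When she proposes at $s$, type $\lambda$ accepts exactly if $\E[v_\lambda\mid s]\ge0$, and $a(s)$ denotes the probability of acceptance. At every other signal a proposal is off path and is rejected, so $a(s)=0$.

\begin{definition}
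A test is \textbf{trustworthy} if $X(s)^+a(s)\ge X(s)^+a(\tilde s)$ for all signals $s,\tilde s$.
\end{definition}

The principal's problem is
\begin{equation}
U^*=\sup\big\{\E[X(s)^+a(s)]:\text{the test is trustworthy}\big\}.\tag{P}\label{P}
\end{equation}
The uninformative test is trustworthy, so $U^*\ge0$.

\section{One Bound Delivers the Optimal Test}\label{sec:general}

For $q\in(0,1]$, define the types in the top $q$-quantile by
\[
L_q=\{\lambda\in\Lambda:F(\lambda)>1-q\}.
\]
Every distribution function satisfies $\Prob[F(\lambda)\le r]\le r$ for $r\in[0,1]$, so $\Prob[\lambda\in L_q]\ge q$. Below, an \emph{event} may depend on the state and on a test's signal, but not on the type. Expectations involving $v_\lambda$ hold $\lambda$ fixed.

\begin{lemma}\label{lem}
(a) For every trustworthy test with a positive payoff, there are an event $B$ and a number $q\in(0,1]$ such that the payoff is $q\,\E[u\one_B]$ and
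\begin{equation}\label{eq:cert}
\E[u\one_B]\ge\E[u],\qquad \E[v_\lambda\one_B]\ge0\quad\text{for all }\lambda\in L_q.
\end{equation}
(b) If an event $B$ satisfies $\E[u\one_B]>0$ and $\E[u\one_B]\ge\E[u]$, then the test that reveals only whether $B$ occurs, with a proposal exactly on $B$, is trustworthy. Its payoff is $\E[u\one_B]\cdot\Prob\big[\E[v_\lambda\one_B]\ge0\big]$, which is at least $q\,\E[u\one_B]$ under \eqref{eq:cert}.
\end{lemma}

\begin{theorem}[Two signals suffice]\label{thm:binary}
Every trustworthy test is weakly outperformed by a trustworthy test with at most two signals, at most one of which leads to a proposal.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:binary} for both statements.
\end{proof}

Intuitively, a principal who wants the project always makes the most persuasive report. All such reports must then win over the same top quantile of types, and these types still accept when the reports are pooled.

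We next state the main theorem. It contains a formula for the optimal test, in terms of the marginal payoff $w_q=\inf_{\lambda\in L_q}v_\lambda$.

\begin{theorem}[An explicit optimal test]\label{thm:exist}
The supremum in \eqref{P} is attained by a test that reveals only whether $\theta$ lies in a set $\Theta_1^*$ of proposal states. This set solves
\begin{equation}
\begin{aligned}
\max_{A\subseteq\Theta}\quad&\E[u\one_A]\cdot\Prob\big[\E[v_\lambda\one_A]\ge0\big]\\
\text{\rm s.t.}\quad&\E[u\one_{\Theta\setminus A}]\le0\quad\text{if }A\ne\emptyset,
\end{aligned}\tag{P*}\label{Pstar}
\end{equation}
where $A$ ranges over measurable sets. If $U^*=0$, one can take $\Theta_1^*=\emptyset$, the uninformative test. Otherwise, for some $q\in(0,1]$ and $w=w_q$, one can take $\Theta_1^*=\{w\ge0,\ u>0\}$ when $w\le0$ almost surely, and in the remaining case
\begin{equation}\label{eq:set}
\Theta_1^*=\{u+\eta w>0\}\cup\{u+\eta w=0,\ (\tau-\theta)\,w>0\}
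\end{equation}
for some $\eta\ge0$ and $\tau\in[-1,1]$.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:exist}.
\end{proof}

The principal proposes wherever a weighted sum of her payoff and the marginal type's payoff is positive. Ties are settled in the agent's favor to the left of $\tau$ and against him to the right. Moving $\tau$ changes his payoff continuously, which removes any need to randomize.

\section{Preference Alignment}\label{sec:align}

Now let $u(\theta)=\theta$. A test of the above kind is a \emph{threshold test} if $\Theta_1^*$ is an interval ending at $1$, an \emph{interval test} if $\Theta_1^*$ is an interval, and a \emph{tail test} if its complement is an interval. As in \citet{lixu}, either tail may be empty.

\begin{theorem}[Positive alignment]\label{thm:pos}
If every $v_\lambda$ is nondecreasing, then a threshold test $[\theta^*,1]$ with $\theta^*\ge0$ is optimal.
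\end{theorem}

\begin{theorem}[Negative alignment]\label{thm:neg}
Let every $v_\lambda$ be nonincreasing.\\
(a) If every $v_\lambda$ is concave, then $\emptyset$ or an interval test $[\theta^*,\theta^{**}]$ with $\theta^*\le0\le\theta^{**}$ is optimal.\\
(b) If every $v_\lambda$ is convex, then $\emptyset$ or a tail test is optimal.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:align} for both theorems.
\end{proof}

In the three cases, $\theta+\eta w(\theta)$ is increasing, concave, and convex, respectively. In the convex case it may vanish on a whole interval, and the tie rule in \eqref{eq:set} then preserves the tail form. Appendix~\ref{apx:unique} shows that, when $U^*>0$, this is the only situation in which other shapes can also be optimal.

\section{Screening With Three Tests}\label{sec:screen}

Suppose that the agent first selects a test from a menu. Following Li and Xu, take $u(\theta)=\theta$ and $v_\lambda(\theta)=\lambda-\theta$, with $\Lambda\subseteq(0,1)$.\footnote{They assume $\lambda>0$, and their requirement that $v_\lambda$ take both signs gives $\lambda<1$.} Each test must be trustworthy given the types who select it, and the agent resolves indifference among tests in the principal's favor.

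\begin{theorem}[Three tests suffice]\label{thm:menu}
(a) If $\Prob[\lambda\ge\E[\theta]]=0$, then the single test $\emptyset$ is an optimal menu.\\
(b) Otherwise, some optimal menu consists of one threshold test and at most two interval tests.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:menu}.
\end{proof}

A menu acts as a mixture of posted prices. Credibility constrains only the weight on the lowest price, and feasibility constrains only the total weight and the mean price. We keep the lowest price and replace all the others by two.

\section{Discussions}\label{sec:discuss}

For Theorem~\ref{thm:binary} alone, Li and Xu's argument is already brief, and ours rests on the same idea. Pooling all profitable signals at once, instead of two at a time, also covers infinitely many signals and signals that leave the principal indifferent.

The substantial saving is in Theorem~\ref{thm:exist}. Their programs (P$_1$)--(P$_3$) and their bang-bang lemma disappear, because no randomized optimum is ever formed. The multiplier, whose existence they take as given, becomes the minimizer of a function on the half-line. Their compactness step disappears as well. That step names no topology, and it fails in the natural one (Appendix~\ref{apx:compact}). It can be repaired by weak-$*$ compactness of randomized tests followed by purification, for instance as in \citet{dww}. The proof below needs only compactness in $\mathbb R^2$, bounded convergence, and the intermediate value theorem.

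\section{Concluding Remarks}

The argument uses the ordering of types to identify who accepts from the acceptance probability alone. It uses the absence of atoms only to settle ties. When types are not ordered, equally persuasive reports may attract different types, and it would be interesting to know what replaces the single marginal payoff $w$.

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem} and Theorem~\ref{thm:binary}}\label{pf:binary}

\paragraph{\underline{Part (a).}} Let $B=\{X(s)>0\}$ and $q=\sup_s a(s)$. Trustworthiness gives $a(s)=q$ on $B$. Hence the payoff is $q\,\E[u\one_B]$, and $\E[u\one_B]=\E[X^+]\ge\E[X]=\E[u]$. If type $\lambda$ rejects at a signal in $B$, so do all lower types, and therefore $q\le1-F(\lambda)$. Thus each $\lambda\in L_q$ has $\E[v_\lambda\mid s]\ge0$ throughout $B$. Integrating over $B$ gives \eqref{eq:cert}.

\paragraph{\underline{Part (b).}} Off $B$, no report gives the principal a positive payoff, because $\E[u\one_{B^c}]\le0$. On $B$, her gain is positive and a false report is rejected. So the test is trustworthy and has the stated payoff. The last claim follows from $\Prob[\lambda\in L_q]\ge q$.

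\medskip
Theorem~\ref{thm:binary} follows by applying (a) and then (b). A test with zero payoff can be replaced by the uninformative one.\qed

\subsection{Proof of Theorem~\ref{thm:exist}}\label{pf:exist}

By Lemma~\ref{lem}(b), no feasible set in \eqref{Pstar} has an objective above $U^*$. It therefore suffices to find a feasible set that attains $U^*$. If $U^*=0$, take $\emptyset$. Assume $U^*>0$.

\paragraph{\underline{Step 1: the bound.}} Take trustworthy tests with positive payoffs tending to $U^*$. Let $B_n$ and $q_n$ be given by Lemma~\ref{lem}(a), and put $x_n=\E[u\one_{B_n}]$. Along a subsequence, $(q_n,x_n)\to(q,x)$, where $qx=U^*$, $q>0$, $x>0$, and $x\ge\E[u]$.

Fix $\lambda\in L_q$ and $\eta\ge0$. The inequality defining $L_q$ is strict, so $\lambda\in L_{q_n}$ for all large $n$. For these $n$,
\[
x_n\le\E[(u+\eta v_\lambda)\one_{B_n}]\le\E[(u+\eta v_\lambda)^+].
\]
Let $n\to\infty$. Then let $\lambda$ run through a sequence in $L_q$ decreasing to $\inf L_q$, taken constant if $L_q$ has a least element. Along it, $v_\lambda$ converges pointwise to $w=w_q$, and bounded convergence gives
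\begin{equation}\label{eq:bound}
x\le D(\eta):=\E[(u+\eta w)^+]\qquad\text{for all }\eta\ge0.
\end{equation}

\paragraph{\underline{Step 2: attaining it.}} It is enough to find $A\subseteq\Theta$ with
\begin{equation}\label{eq:goal}
\E[w\one_A]\ge0\qquad\text{and}\qquad\E[u\one_A]\ge x.
\end{equation}
Indeed, such a set satisfies \eqref{eq:cert}, since $x\ge\E[u]$ and $v_\lambda\ge w$ for $\lambda\in L_q$. So it is feasible in \eqref{Pstar}, and by Lemma~\ref{lem}(b) it defines a trustworthy test with payoff at least $qx=U^*$.

\paragraph{Case 1: $w\le0$ almost surely.} Let $A=\{w\ge0,\ u>0\}$. Then $\E[w\one_A]=0$, and $\E[u\one_A]=\lim_{\eta\to\infty}D(\eta)\ge x$ by bounded convergence.

\paragraph{Case 2: $\E[w^+]>0$.} The function $D$ is continuous, and $D(\eta)\ge\eta\,\E[w^+]-\E|u|\to\infty$. Fix a minimizer $\eta\in[0,\infty)$, put $f=u+\eta w$, and define
\[
A_\tau=\{f>0\}\cup\{f=0,\ (\tau-\theta)w>0\},\qquad h(\tau)=\E[w\one_{A_\tau}].
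\]
The function $h$ is continuous on $[-1,1]$, because $A_\tau$ and $A_{\tau'}$ differ only between $\tau$ and $\tau'$, and $G$ has no atoms. By bounded convergence, the right and left derivatives of $D$ at $\eta$ are
\begin{align*}
D'_+(\eta)&=\E[w\one_{\{f>0\}}]+\E[w\one_{\{f=0,\,w>0\}}]=h(1),\\
D'_-(\eta)&=\E[w\one_{\{f>0\}}]+\E[w\one_{\{f=0,\,w<0\}}]=h(-1)\qquad(\text{if }\eta>0).
\end{align*}
Minimality gives $h(1)\ge0$. If $\eta=0$, take $\tau=1$. If $\eta>0$, minimality also gives $h(-1)\le0$, and we take $\tau$ with $h(\tau)=0$. Either way, $A=A_\tau$ satisfies $\E[w\one_A]\ge0$ and $\eta\,\E[w\one_A]=0$. Since $\{f>0\}\subseteq A\subseteq\{f\ge0\}$, inequality \eqref{eq:bound} yields
\[
\E[u\one_A]=\E[f\one_A]=D(\eta)\ge x.
\]
This proves \eqref{eq:goal} and the theorem.\qed

\subsection{Proof of Theorems~\ref{thm:pos} and~\ref{thm:neg}}\label{pf:align}

If $U^*=0$, take $\emptyset$, which is also the threshold test with $\theta^*=1$. Otherwise keep the notation above. As a pointwise limit of functions $v_\lambda$, the function $w$ inherits their monotonicity, concavity, or convexity. Since $x>0$, the set $A$ contains a positive mass of positive states. Recall that every set satisfying \eqref{eq:goal} is optimal.

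\paragraph{\underline{Theorem~\ref{thm:pos}.}} In both cases $A$ is an interval ending at $1$, because $w$ is nondecreasing and, in Case~2, $f$ is strictly increasing. If its left endpoint is negative, replace $A$ by $[0,1]$. This lowers neither $\E[\theta\one_A]$ nor $\E[w\mid A]$, so it preserves \eqref{eq:goal}.

\paragraph{\underline{Theorem~\ref{thm:neg}(a).}} In Case~1, $A$ is an interval with left endpoint $0$. In Case~2, $f$ is concave and somewhere positive, since $D(\eta)>0$. It thus has at most two zeros, and we may take $A$ to be the interval $\{f>0\}$, whose right endpoint is positive. Suppose its left endpoint $\theta^*$ is also positive. By \eqref{eq:goal}, $w$ is nonnegative somewhere in $A$, hence on all of $[0,\theta^*]$. Adding these states preserves \eqref{eq:goal}.

\paragraph{\underline{Theorem~\ref{thm:neg}(b).}} In Case~1, $w$ vanishes almost surely on $A$, so it has two distinct zeros. A convex nonincreasing function with two zeros is nonnegative, so $A=(0,1]$. The same set arises in Case~2 if $\eta=0$. If $\eta>0$, then $w=-\theta/\eta$ wherever $f=0$, and hence
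\[
\Theta\setminus A=\{f<0\}\cup\{f=0,\ \theta(\theta-\tau)\le0\}.
\]
Let $\theta$ lie strictly between two points of this set. Convexity gives $f(\theta)\le0$, with equality only if $f$ vanishes at both points. In that case, the convex function $z\mapsto z(z-\tau)$ is nonpositive at both points, and so at $\theta$. Thus $\Theta\setminus A$ is an interval.\qed

\subsection{Proof of Theorem~\ref{thm:menu}}\label{pf:menu}

Describe a type's outcome by the launch probability $p$ and the principal's expected payoff $y$, so that he receives $\lambda p-y$. With $G^{-1}$ the quantile function, put
\[
c=(\E[\theta])^+,\quad H(p)=\int_{1-p}^1G^{-1}(r)\dd r,\quad K=\{(p,y):0<p\le1,\ c\le y\le H(p)\}.
\]
Here $H(p)$ is the largest value of $\E[\theta\one_B]$ over events of probability $p$. It is continuous and concave, with $H(0)=0$ and $H(1)\le c$.

\paragraph{\underline{Step 1: the possible outcomes.}} Consider a test in a menu, and define $a$ and $L_q$ using the distribution of the types who select it. A proposal with $X(s)>0$ has the maximal acceptance probability $q$. So does one with $X(s)=0$, which every type accepts. As in Lemma~\ref{lem}(a), the types in $L_q$ accept every proposal. They already have mass at least $q$, so by Fubini's theorem almost every other type accepts with probability zero. Accepting every proposal gives $y=\E[X^+]\ge c$. After discarding a set of types of probability zero, all outcomes therefore lie in the compact set $K\cup\{(0,0)\}$.

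Conversely, let $(p,y)\in K$. As $r$ goes from $0$ to $1-p$, the integral $\int_r^{r+p}G^{-1}$ moves continuously from at most $p\,\E[\theta]\le c$ to $H(p)$. So some interval test yields $(p,y)$, and a threshold test does so if $y=H(p)$. It is trustworthy because $y\ge c$. The outcome $(0,0)$ is always available by rejection.

In part (a), almost every type has $\lambda p<p\,\E[\theta]\le y$ throughout $K$ and so prefers $(0,0)$. Every menu then pays zero, which proves (a). If every menu pays zero in part (b), offer the threshold test $[0,1]$. From now on, consider a menu with a positive payoff.

\paragraph{\underline{Step 2: posted prices.}} Let $M$ be the closure of the set of its outcomes, together with $(0,0)$, and let $W(z)=\max_{(p,y)\in M}(zp-y)$. For $z\in[0,1]$, let $(p(z),y(z))$ be the maximizer with the largest $p$. Type $\lambda$'s original outcome is a maximizer at $z=\lambda$, so it pays the principal at most $y(\lambda)$. The function $W$ is convex, with $W(0)=0$ and right derivative $p(z)$. Hence $p(z)=\nu([0,z])$ for a measure $\nu\ne0$ on $[0,1]$, and
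\[
y(z)=zp(z)-\int_0^zp(r)\dd r=\int_{[0,z]}r\dd\nu(r).
\]
It follows that $\E[y(\lambda)]=\int R\dd\nu$, where $R(r)=r\,\Prob[\lambda\ge r]$. Let $z_1$ be the least point of the support of $\nu$. Since $y$ is right-continuous and is at least $c$ wherever $p>0$, we have $z_1\nu(\{z_1\})=y(z_1)\ge c$.

\paragraph{\underline{Step 3: three prices.}} Keep the mass at $z_1$. We replace the rest of $\nu$, if any, by at most two atoms in $[z_1,1]$ with the same mass and mean, without lowering $\int R\dd\nu$. Normalize that rest to a probability $\pi$ with mean $m$, and let $k=R-\int R\dd\pi$. If $k(m)\ge0$, use one atom at $m$. Otherwise $\pi$ is not concentrated at $m$, so $d:=\int(z-m)^+\dd\pi=\int(m-z)^+\dd\pi$ is positive, and
\[
\iint_{z<m<z'}\big[(z'-m)k(z)+(m-z)k(z')\big]\dd\pi(z)\dd\pi(z')=d\int_{z\ne m}k\dd\pi\ge0.
\]
The inequality holds because $\int k\dd\pi=0$ and $k(m)<0$. The bracket is therefore nonnegative for some $z<m<z'$ in $[z_1,1]$. Use atoms at $z$ and $z'$, with weights proportional to $z'-m$ and $m-z$.

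\paragraph{\underline{Step 4: the optimal menu.}} We have bounded the menu's payoff by $\sum_{i=1}^3\alpha_iR(z_i)$, for some $\alpha_i\ge0$ and $0\le z_1\le z_2\le z_3\le1$ whose partial sums $p_j=\sum_{i\le j}\alpha_i$ and $y_j=\sum_{i\le j}\alpha_iz_i$ satisfy
\[
p_3\le1,\qquad y_1\ge c,\qquad y_3\le H(p_3).
\]
These conditions define a compact subset of $\mathbb R^6$, and $R$ is bounded and upper semicontinuous. Choose a point that maximizes $\sum_i\alpha_iR(z_i)$. At this point $y_3=H(p_3)$. Otherwise $H(1)\le c\le y_3<H(p_3)$ would give $p_3<1$, and scaling all the weights up slightly would raise the objective.

Whenever $p_j>0$, we have $y_j\ge c$ and $y_j/p_j\le y_3/p_3=H(p_3)/p_3\le H(p_j)/p_j$, so $(p_j,y_j)\in K$. By Step~1, these outcomes come from one threshold test and at most two interval tests. Put $(p_0,y_0)=(0,0)$. Type $\lambda$ gains $\alpha_j(\lambda-z_j)$ by moving from outcome $j-1$ to outcome $j$. He therefore selects the last $j$ with $z_j\le\lambda$, and rejects if there is none. This menu pays exactly $\sum_i\alpha_iR(z_i)$, so it is optimal.\qed

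\section{Miscellaneous Analysis}

\subsection{When Every Optimal Test Has the Stated Shape}\label{apx:unique}

Let $u(\theta)=\theta$ and $U^*>0$. Take any optimal test, with event $B$ from Lemma~\ref{lem}(a), and run Appendix~\ref{pf:exist} on the constant sequence. Then $B$ satisfies \eqref{eq:goal}. The constructed set has $\E[\theta\one_A]=x$, since no test pays more than $qx$.

Let $C$ be any event satisfying \eqref{eq:goal}. In Case~1, $C\subseteq\{w=0\}$ almost surely and $\E[\theta\one_C]\ge\E[\theta^+\one_{\{w=0\}}]$, so $C=A$ almost surely. In Case~2, $\E[f\one_C]\ge x=\E[f^+]$, so $C=A$ almost surely outside $\{f=0\}$. Under Theorems~\ref{thm:pos} and~\ref{thm:neg}, the set $\{f=0\}$ has at most two points, unless $f$ is convex and vanishes on an interval. Apart from that case, $B$ has the stated shape.

The exception does occur. Let $G$ be uniform, and let there be one type, with $v(\theta)=-\theta+\theta^+/2$. Then $U^*\le D(1)=1/8$. For any $N\subseteq[-1,0]$ with $\E[\theta\one_N]=-1/8$, proposing outside $N$ gives the agent $0$ and the principal $1/8$. The set $N$ need not be an interval.

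\subsection{A Feasible Family That Is Not Compact}\label{apx:compact}

Let $G$ be uniform and $u(\theta)=\theta$. Measure the distance between two sets by the probability of their symmetric difference. The sets $[0,1]\cup\{\theta<0:\sin(2^n\pi\theta)>0\}$, for $n\ge1$, are all feasible in \eqref{Pstar}, and any two are at distance $1/4$. They have no convergent subsequence.

\begin{thebibliography}{99}

\bibitem[Babichenko et~al.(2023)]{btxz}
Babichenko, Y., Talgam-Cohen, I., Xu, H., and Zabarnyi, K. (2023). Algorithmic cheap talk. arXiv:2311.09011.

\bibitem[Chawla et~al.(2011)]{cmm}
Chawla, S., Malec, D., and Malekian, A. (2011). Bayesian mechanism design for budget-constrained agents. arXiv:1103.6280.

\bibitem[Chernoff and Scheff\'e(1952)]{cs}
Chernoff, H. and Scheff\'e, H. (1952). A generalization of the Neyman--Pearson fundamental lemma. \emph{Annals of Mathematical Statistics}, 23:213--225.

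\bibitem[Cvitani\'c and Karatzas(2001)]{ck}
Cvitani\'c, J. and Karatzas, I. (2001). Generalized Neyman--Pearson lemma via convex duality. \emph{Bernoulli}, 7:79--97.

\bibitem[Dantzig and Wald(1951)]{dw}
Dantzig, G.~B. and Wald, A. (1951). On the fundamental lemma of Neyman and Pearson. \emph{Annals of Mathematical Statistics}, 22:87--93.

\bibitem[Du et~al.(2026)]{dlx}
Du, Z., Li, Y., and Xu, B. (2026). Going public: Communication in collective decisions. arXiv:2605.03621.

\bibitem[Dvoretzky et~al.(1951)]{dww}
Dvoretzky, A., Wald, A., and Wolfowitz, J. (1951). Relations among certain ranges of vector measures. \emph{Pacific Journal of Mathematics}, 1:59--74.

\bibitem[Li and Xu(2024)]{lixu}
Li, Y. and Xu, B. (2024). Learning and communication towards unanimous consent. arXiv:2405.18521. Numbering refers to the revision with this title.

\bibitem[Lipnowski and Ravid(2020)]{lr}
Lipnowski, E. and Ravid, D. (2020). Cheap talk with transparent motives. \emph{Econometrica}, 88:1631--1660.

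\bibitem[Myerson(1981)]{myerson}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73.

\bibitem[Neyman and Pearson(1933)]{np}
Neyman, J. and Pearson, E.~S. (1933). On the problem of the most efficient tests of statistical hypotheses. \emph{Philosophical Transactions of the Royal Society A}, 231:289--337.

\bibitem[Pinelis(2009)]{pinelis}
Pinelis, I. (2009). Optimal two-value zero-mean disintegration of zero-mean random variables. \emph{Electronic Journal of Probability}, 14:663--727.

\bibitem[Tabri(2026)]{tabri}
Tabri, R.~V. (2026). A partial-matching proof of the Neyman--Pearson lemma. arXiv:2611.07368.

\bibitem[Winkler(1988)]{winkler}
Winkler, G. (1988). Extreme points of moment sets. \emph{Mathematics of Operations Research}, 13:581--587.

\end{thebibliography}

\end{document}
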